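\documentclass{amsart}
\usepackage{amssymb}

\title[Non-unit-root companions and isotriviality]
{Non-unit-root companions, trace fields and isotriviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\bC{\mathbf C}
\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bR{\mathbf R}
\newcommand\bZ{\mathbf Z}
\newcommand\Qp{\overline{\mathbf Q}_p}
\newcommand\Ql{\overline{\mathbf Q}_\ell}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
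\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\begin{abstract}
We show that an irreducible overconvergent $F$-isocrystal with finite determinant on a curve over a finite field is isotrivial as soon as most of its companions are unit-root. For fixed rank and base field, the exceptions may have density $c/\log\kappa$, where $\kappa$ is the conductor. For simple adjoint monodromy and a bounded number of exceptions, we prove that the trace field has degree $O(\log\kappa)$ and discriminant $\kappa^{O(1)}$. Shimura curves show that all three orders of magnitude are optimal.
\end{abstract}

\maketitle

\section{Introduction}
We ask how close to absolutely unit-root an overconvergent $F$-isocrystal can be without being isotrivial. We begin with curves, where the answer takes the form of two inequalities for the field of Frobenius traces.

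Let $X$ be a geometrically connected smooth curve over $\bF_q$, of characteristic $p$. Let $M$ be an irreducible overconvergent $F$-isocrystal of rank $r$ on $X$, with coefficients in $\Qp$ and determinant of finite order. By the Langlands correspondence (\cite{Laf} and~\cite{Abe}), the Frobenius traces of $M$ generate a number field $E$, and every embedding $\sigma\colon E\to\Qp$ gives a companion $M_\sigma$. Let $s(\sigma)$ be half the difference between the largest and the smallest generic slope of $M_\sigma$. It vanishes exactly when $M_\sigma$ is unit-root. We put
\[
k=\#\{\sigma : s(\sigma)\neq0\},\qquad H=\sum_\sigma s(\sigma),\qquad h=\frac{H}{[E:\bQ]}.
\]
One has $H\le (r-1)k/2$. We measure the size of $X$ and the ramification of $M$ by a conductor $\kappa$, see Definition~\ref{conductor}. If $X$ is projective of genus $g$, then $\kappa=2g+2$.

Koshikawa calls $M$ absolutely unit-root if $k=0$, and proves that such an $M$ becomes trivial on a finite \'etale covering~\cite[Theorem 1.2]{Kos}. An example of Drinfeld~\cite[Example 2.2]{Kos} shows that one unit-root companion is not enough. In fact the monodromy can be infinite with $k=1$ and $[E:\bQ]$ arbitrarily large. Our first result says that this requires a large conductor, and says how large.

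Let $S$ be a connected simple algebraic group of adjoint type. We say that $M$ is \emph{of type $S$} if its monodromy group is $S$, acting by the adjoint representation. For example, if $M_0$ is irreducible of rank $2$ and not isotrivial, its sheaf of trace zero endomorphisms is of type $\PGL_2$.

\begin{thm}\label{volume}
Let $M$ be of type $S$, and put $N=\dim S$ and $d=[E:\bQ]$. Let $D$ be the discriminant of $E$, and $I$ the index in $\cO_E[1/p]$ of the $\bZ[1/p]$-module spanned by the Frobenius traces. Then
\begin{enumerate}
\item $d\le C\,H\log(qN\kappa)$ for an absolute constant $C$, and
\item $I^2D\le (q\kappa^2)^{2H}\bigl(35N(H+1)\bigr)^{8H+2d}$.
\end{enumerate}
In particular $k\geq 1$, and there is a constant $C_S$ depending only on $S$ such that
\[
[E:\bQ]\le C_S\,k\log(q\kappa),\qquad D\le (q\kappa)^{C_S\,k\log 2k}.
\]
\end{thm}

This is an analogue of a consequence of the volume formula for arithmetic groups (\cite{Shi} and~\cite{BP}). A unit-root companion corresponds to a compact Galois conjugate of a lattice. For an arithmetic Fuchsian group only one conjugate is noncompact, and the formula shows that the coarea is at least exponential in the degree of the trace field and at least a power of its discriminant, up to constants. For an $F$-isocrystal no such lattice or formula is available. Theorem~\ref{volume} says that the same bounds hold nevertheless, for every $S$ and every $k$.

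The first inequality gives an isotriviality criterion with no assumption on the monodromy group, also in higher dimension.

\begin{thm}\label{isotrivial}
There is an absolute constant $c>0$ with the following property. Let $X$ be a geometrically connected smooth variety over $\bF_q$, and $M$ an irreducible overconvergent $F$-isocrystal of rank $r$ on $X$ with determinant of finite order. Suppose that one of the following holds:
\begin{enumerate}
\item $X$ is a curve and $h<c/\log(q^r\kappa)$;
\item $X$ is projective of dimension $n$ and degree $\delta$, and $h<c/(rn\log(q\delta))$.
\end{enumerate}
Then $M$ becomes trivial on a finite \'etale covering of $X$.
\end{thm}

So, on a curve, either all the companions of $M$ are unit-root, or a proportion at least $c/(r\log(q^r\kappa))$ of them are not. For every $p$ there are projective curves over $\bF_{p^2}$ of unbounded genus carrying objects of type $\PGL_2$ with
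\[
k=1,\qquad h\le C_p/\log\kappa,\qquad [E:\bQ]\geq C_p^{-1}\log\kappa,\qquad D\geq\kappa^{1/C_p},
\]
see Example~\ref{Shimura}. The dependence on $\kappa$ in both theorems is therefore optimal up to the constants. Here is a consequence in the setting of Drinfeld's example.

\begin{cor}\label{abelian}
Let $A$ be an abelian scheme with infinite geometric $\ell$-adic monodromy over a geometrically connected projective smooth curve of genus $g$ over $\bF_q$. Suppose a number field $F$ acts on $A$ up to isogeny, and put $r=2\dim A/[F:\bQ]$, where $\dim A$ is the relative dimension. Let $k$ be the sum of $[F_v:\bQ_p]$ over the places $v\mid p$ at which the $p$-divisible group of the generic fiber is not isoclinic. Then
\[
2g+2\geq q^{-r}\exp\bigl(c\,[F:\bQ]/k\bigr)
\]
for an absolute constant $c>0$.
\end{cor}

Let us compare with earlier work. Koshikawa's theorem is the case $h=0$; it has recently been applied to the $p$-curvature conjecture in~\cite{EG}. Drinfeld and Kedlaya~\cite{DK} bound generic slopes from above, whereas we bound their average from below. Lam~\cite{Lam} proves that rank $2$ local systems with infinite local monodromy, on curves of fixed type and characteristic, have only finitely many trace fields that are unramified at $p$ and of bounded degree. His result is uniform in $q$, which ours is not. It concerns the opposite situation, in which no companion is unit-root. In characteristic $0$, the closest analogues of Theorem~\ref{volume}(1) are Breuillard's height gap~\cite{Bre}, the arithmetic Margulis lemma~\cite{FHR}, and its application to semi-arithmetic Fuchsian groups~\cite{BCDT}. These concern finitely generated groups of matrices over a number field. We have only conjugacy classes of Frobenius elements, and the proof is different.

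Both inequalities come from comparing the denominators of Frobenius traces with their distribution at the real places. For the degree, we adapt the norm argument by which Burnside showed that a nonlinear irreducible character of a finite group has a zero. A related use of integrality and moments is in~\cite{Sar}. For the discriminant, we show that the conjugates of a trace behave like independent random variables, and conclude that the lattice dual to the traces has no short vector. The orthogonality of distinct companions was used by Deligne~\cite{De12} to find generators of $E$.

Section~\ref{pre} contains the definitions and the example. Theorem~\ref{volume} is proved in Section~\ref{proof of volume}, and Theorem~\ref{isotrivial} and Corollary~\ref{abelian} in Section~\ref{proof of isotrivial}.

\subsection*{Notation}
We fix a prime $\ell\neq p$ and an isomorphism $\Qp\cong\Ql$. A \emph{sheaf} is a lisse $\Ql$-sheaf. Its arithmetic and geometric monodromy groups are the Zariski closures of the images of $\pi_1(X)$ and $\pi_1(X_{\overline{\bF}_q})$. We normalize $|p|_p=1/p$.

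\section{Preliminaries}\label{pre}
All our invariants can be read from Frobenius eigenvalues, so we may work with $\ell$-adic companions. Let $X$ be a geometrically connected smooth variety over $\bF_q$. For a sheaf $\cF$ and $x\in X(\bF_{q^n})$, let $t_\cF(x)$ be the trace of the geometric Frobenius of $\bF_{q^n}$ at $x$. These numbers, for all $n$ and $x$, generate the \emph{trace field} of $\cF$. We call $\cF$ \emph{algebraic} if its trace field is a number field.

Suppose $X$ is a curve and $\cF$ is irreducible with determinant of finite order. By~\cite[Th\'eor\`eme VII.6]{Laf}, $\cF$ is algebraic. Its Frobenius eigenvalues have absolute value $1$ at every archimedean place and at every finite place prime to $p$. Moreover, for each embedding $\tau$ of the trace field into $\Ql$, there is an irreducible sheaf $\cF_\tau$ with traces $\tau(t_\cF(x))$.

An irreducible overconvergent $F$-isocrystal $M$ with determinant of finite order has the same Frobenius polynomials as an irreducible sheaf $\cF$. On curves this is a bijection~\cite{Abe}. In higher dimension the existence of $\cF$ is proved in~\cite{AE} and~\cite{Ked}, and $\cF$ is algebraic by~\cite{De12}. Semisimple companions have monodromy groups with the same component group and with isomorphic identity components, compatibly with their tautological representations. This is due to Serre, Larsen--Pink and Chin~\cite{Chin} for sheaves, and to D'Addezio in general~\cite[Theorems 1.2.1 and 1.2.4]{DA}. So being of type $S$ is preserved by passing to a companion.

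Let $\cF$ be algebraic of rank $r$ with trace field $E$, and let $\sigma\colon E\to\Qp$ be an embedding. The \emph{$\sigma$-slopes} of $\cF$ at $x\in X(\bF_{q^n})$ are the numbers $a$ such that $|\alpha|_p=q^{-na}$, where $\alpha$ runs over the roots of the image under $\sigma$ of the Frobenius polynomial. Their sum is independent of $x$.

\begin{thm}[{\cite[Theorem 1.3.3]{DK}}]\label{slopes}
There are unique rational numbers $a_1(\sigma)\geq\dots\geq a_r(\sigma)$ which are the $\sigma$-slopes at some point, and such that, at every point and for every $j$, the sum of the $j$ largest $\sigma$-slopes is at most $a_1(\sigma)+\dots+a_j(\sigma)$. If $\cF$ is indecomposable, then $a_j(\sigma)-a_{j+1}(\sigma)\le1$ for all $j$.
\end{thm}

These are the generic slopes of the corresponding crystalline companion.

\begin{defn}\label{height}
We put
\[
s_\cF(\sigma)=\frac{a_1(\sigma)-a_r(\sigma)}2,\qquad H(\cF)=\sum_{\sigma}s_\cF(\sigma),\qquad h(\cF)=\frac{H(\cF)}{[E:\bQ]}.
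\]
The invariants of $M$ are those of its companion $\cF$.
\end{defn}

The average $h(\cF)$ does not change if we compute it over a number field containing $E$. By Theorem~\ref{slopes},
\begin{equation}\label{interval}
\text{every $\sigma$-slope at every point lies in } [a_r(\sigma),a_1(\sigma)].
\end{equation}
Hence $h$ does not increase under pullback. If $\cF$ is irreducible, then $s_\cF(\sigma)\le(r-1)/2$. If the determinant has finite order, then $s_\cF(\sigma)=0$ exactly when all $\sigma$-slopes vanish at all points.

For the rest of this section, $X$ is a curve. Let $g$ be the genus of its smooth compactification, and $Z$ the set of geometric points at infinity.

\begin{defn}\label{conductor}
For $z\in Z$, let $b_z(\cF)$ be the smallest $b\geq0$ such that the upper ramification groups $I_z^u$ act trivially on $\cF$ for all $u>b$. We put
\[
\kappa(\cF)=2g+2+\sum_{z\in Z}\bigl(1+b_z(\cF)\bigr).
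\]
\end{defn}

The Swan conductor at $z$ lies between $b_z(\cF)$ and $r\,b_z(\cF)$. By~\cite[Th\'eor\`eme 9.8]{De73}, the restrictions of two companions to a wild inertia group have conjugate characters. So $b_z$ and $\kappa$ are the same for all $\ell$-adic companions, and this defines $\kappa$ for $M$. We use $b_z$ because it does not grow under tensor powers.

\begin{lem}\label{Weil}
Fix $\iota\colon\Ql\cong\bC$. Let $\cG$ be a sheaf of rank $R$, $\iota$-pure of weight $0$, whose arithmetic and geometric monodromy groups are the same reductive group $G$. Then
\[
\Bigl|q^{-n}\sum_{x\in X(\bF_{q^n})}\iota\, t_\cG(x)-\dim\cG^G\Bigr|\le\kappa(\cG)\,R\,q^{-n/2}.
\]
\end{lem}

\begin{proof}
Write $h^i$ for the dimension of $H^i_c(X_{\overline{\bF}_q},\cG)$. We have $h^2=\dim\cG^G$, and Frobenius acts on $H^2_c$ by $q$. The other two groups have weights at most $1$ by~\cite{De80}. The Grothendieck--Ogg--Shafarevich formula gives $h^1-h^0-h^2\le R(\kappa(\cG)-4)$. Since $h^0,h^2\le R$, we get $h^0+h^1\le R\kappa(\cG)$. Now apply the trace formula.
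\end{proof}

The next example is a version of Drinfeld's in which the genus is under control.

\begin{exam}\label{Shimura}
Fix $p$ and two distinct odd primes $\ell_0,\ell_1$ different from $p$. There are totally real fields $E$ of arbitrarily large even degree $d$ and bounded root discriminant in which $p$ and $\ell_0$ split completely. Indeed, by the Golod--Shafarevich theorem~\cite[Chapter X]{NSW}, a real quadratic field with sufficiently many ramified primes has an infinite unramified pro-$2$ extension in which the places above $p,\ell_0,\infty$ split completely, and we can choose the quadratic field to be split at $p$ and $\ell_0$.

Let $B$ be the quaternion algebra over such an $E$ ramified at $d-1$ real places and at one place above $\ell_0$. Choose a maximal order $\cO_B$ and a place $\mathfrak p\mid p$. Let $\Gamma$ be the group of elements of $\cO_B[1/\mathfrak p]$ of reduced norm $1$ that are congruent to $1$ modulo $\ell_1$. It is torsion-free, and $\Gamma_0=\Gamma\cap\cO_B$ is a cocompact Fuchsian group.

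We use Ihara's description of the reduction of the Shimura curve (see~\cite{Iha}, which rests on work of Shimura and on~\cite{Mor}). There are a geometrically connected projective smooth curve $X$ over $\bF_{p^2}$, whose genus $g$ is that of $\Gamma_0$, and a surjection from $\pi_1(X)$ onto the profinite completion of $\Gamma$. It sends every Frobenius element to a conjugate of an element of $\Gamma$. This element is trivial at the supersingular points, and generates the stabilizer of a point of the upper half plane otherwise.

Choose an embedding $E\to\Ql$. The image of $\Gamma$ in $\PGL_2(\Ql)$ is bounded and Zariski dense, so the adjoint representation gives a sheaf $\cA$ of type $\PGL_2$ on $X$. Its traces lie in $\cO_E[1/\mathfrak p]$, and its Frobenius eigenvalues are units away from $\mathfrak p$. Thus $s_\cA(\sigma)=0$ for every $\sigma\colon E\to\Qp$ other than the unique embedding inducing $\mathfrak p$. For that embedding $0<s_\cA(\sigma)\le1$, by Theorems~\ref{volume}(1) and~\ref{slopes}. As $s_\cA(\sigma)$ depends only on the restriction of $\sigma$ to the trace field, the trace field is $E$. So $k=1$ and $h\le1/d$.

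The index of $\Gamma_0$ in the norm one group of $\cO_B$ is at most $\ell_1^{3d}$. Shimizu's formula~\cite{Shi} gives
\[
g-1\le 2\,\ell_0\,\ell_1^{3d}\,(4\pi^2)^{-d}\,\zeta_E(2)\,D^{3/2}.
\]
Since $\zeta_E(2)\le\zeta(2)^d$ and the root discriminant is bounded, $\log\kappa\le C_pd$. By Minkowski's bound, $\log D$ is at least a positive constant times $d$. Finally, $\kappa\to\infty$ as $d\to\infty$ by Theorem~\ref{volume}(1). The crystalline companions of $\cA$ are the examples announced in the introduction.
\end{exam}

\section{The proof of Theorem~\ref{volume}}\label{proof of volume}
In this section $X$ is a curve and $\cA$ is a sheaf of type $S$, the companion of $M$. We write $t=t_\cA$ and $s=s_\cA$. The geometric monodromy group is normal in $S$ with commutative quotient, so it equals $S$.

The sheaf $\cA$ is irreducible and self-dual, with trivial determinant. Its Frobenius eigenvalues have complex absolute value $1$ and are permuted by inversion. So $E$ is totally real, and $|\tau t(x)|\le N$ for every $\tau\colon E\to\bR$. Self-duality also shows that the smallest generic $\sigma$-slope is $-s(\sigma)$. By~\eqref{interval}, for $x\in X(\bF_{q^n})$ we have
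\begin{equation}\label{denominator}
t(x)\in\cO_E[1/p],\qquad |\sigma t(x)|_p\le q^{ns(\sigma)}\quad\text{for all }\sigma\colon E\to\Qp.
\end{equation}

Let $K$ be the compact form of $S$, and let $\nu_S$ be the distribution of $\tr\Ad(\gamma)$ for a Haar random $\gamma\in K$. Its $j$-th moment $m_j(S)$ is the dimension of the space of invariants in the $j$-th tensor power of the adjoint representation. In particular $m_1(S)=0$ and $m_2(S)=1$. The following lemma is what makes the constant in Theorem~\ref{volume}(1) independent of $S$.

\begin{lem}\label{limit}
Every sequence of groups $S$ has a subsequence along which each moment $m_j(S)$ converges to the $j$-th moment of a probability measure $\nu$ on $\bR$ that has no atoms and is determined by its moments.
\end{lem}

\begin{proof}
If one group $S$ occurs infinitely often, take $\nu=\nu_S$. It has compact support. It has no atoms because $\tr\Ad$ is a nonconstant real analytic function on the connected group $K$.

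Otherwise we may assume that the groups belong to one classical series and that their ranks tend to infinity. In terms of the standard representations of $\mathrm U(m)$, $\mathrm{SO}(m)$ and $\mathrm{USp}(2m)$, the function $\tr\Ad(\gamma)$ is respectively
\[
|\tr \gamma|^2-1,\qquad \tfrac12\bigl((\tr \gamma)^2-\tr \gamma^2\bigr),\qquad\tfrac12\bigl((\tr \gamma)^2+\tr \gamma^2\bigr).
\]
Let $Y_1,Y_2$ be independent standard real Gaussians. By~\cite{DS}, as $m\to\infty$ the mixed moments of $\tr\gamma$ on $\mathrm U(m)$ converge to those of $(Y_1+iY_2)/\sqrt2$. The mixed moments of $(\tr \gamma,\tr \gamma^2)$ converge to those of $(Y_1,\sqrt2Y_2+1)$ on $\mathrm O(m)$, and to those of $(Y_1,\sqrt2Y_2-1)$ on $\mathrm{USp}(2m)$. A polynomial of degree less than $m$ in the matrix entries has the same integral over $\mathrm O(m)$ and $\mathrm{SO}(m)$. So we can take for $\nu$ the distribution of
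\[
\tfrac12(Y_1^2+Y_2^2)-1\qquad\text{or}\qquad\tfrac12(Y_1^2-1)+Y_2/\sqrt2.
\]
Both have densities. Both have exponential tails, and so are determined by their moments.
\end{proof}

We first bound the degree. Consider the measure on $\bR$
\[
\lambda_n=\frac1{d\,q^n}\sum_{\tau\colon E\to\bR}\ \sum_{x\in X(\bF_{q^n})}\delta_{\tau t(x)}.
\]
Extend each $\tau$ to an isomorphism $\Ql\cong\bC$ and apply Lemma~\ref{Weil} to $\cA^{\otimes j}$. This gives
\begin{equation}\label{moments}
\Bigl|\int u^j\,d\lambda_n-m_j(S)\Bigr|\le\kappa N^jq^{-n/2}\qquad(j\geq0).
\end{equation}

\begin{lem}\label{norm}
Let $f\colon\bR\to\bR$ satisfy $f(u)\geq|u|$ for all $u$, and $f(0)\geq1$. Then
\[
\int f\,d\lambda_n\geq q^{-nh}\lambda_n(\bR).
\]
\end{lem}

\begin{proof}
It suffices to show that $d^{-1}\sum_\tau f(\tau t(x))\geq q^{-nh}$ for each $x\in X(\bF_{q^n})$. This is clear if $t(x)=0$. Otherwise, by~\eqref{denominator}, the norm of $t(x)$ is a nonzero element of $\bZ[1/p]$ of $p$-adic absolute value at most $q^{nH}$. Its real absolute value is then at least $q^{-nH}$, and
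\[
\frac1d\sum_\tau|\tau t(x)|\geq\Bigl(\prod_\tau|\tau t(x)|\Bigr)^{1/d}\geq q^{-nh}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}(1)]
Suppose that no absolute constant works. Then there is a sequence of examples, indexed by $i$, with $h_iL_i\to0$, where $L_i=\log(q_iN_i\kappa_i)\geq1$. Choose real numbers $T_i\to\infty$ with $T_ih_iL_i\to0$. Let $n_i$ be the least positive integer with $n_i\log q_i\geq T_iL_i$. Then $n_i\log q_i\le(T_i+1)L_i$, so
\[
q_i^{-n_ih_i}\to1,\qquad \kappa_iN_i^jq_i^{-n_i/2}\le e^{(j+1-T_i/2)L_i}\to0\quad\text{for each fixed }j.
\]
Let $\lambda^{(i)}$ be the measure $\lambda_{n_i}$ of the $i$-th example. Pass to a subsequence as in Lemma~\ref{limit}. By~\eqref{moments}, all the moments of $\lambda^{(i)}$, including the total mass, converge to those of $\nu$. So $\lambda^{(i)}\to\nu$ weakly. As the second moments are bounded, the integrals of any continuous function of at most linear growth also converge.

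Apply Lemma~\ref{norm} to $f_\eta(u)=\max(|u|,1-|u|/\eta)$ for a fixed $\eta>0$. In the limit we get $\int f_\eta\,d\nu\geq1$. Let $\eta\to0$. Since $\nu(\{0\})=0$, dominated convergence gives $\int|u|\,d\nu\geq1$. But $\int u^2\,d\nu=1$, so
\[
\int(|u|-1)^2\,d\nu=2-2\int|u|\,d\nu\le0.
\]
Thus $\nu$ is supported on $\{\pm1\}$, although it has no atoms.
\end{proof}

For the discriminant we need the joint distribution of the conjugates of $t(x)$. Fix an isomorphism $\Ql\cong\bC$. Each $\tau\colon E\to\bR$ then gives a companion $\cA_\tau$ of type $S$, with traces $\tau t(x)$ and with the same numbers $b_z$ as $\cA$.

\begin{lem}\label{Goursat}
The arithmetic and geometric monodromy groups of $\bigoplus_\tau\cA_\tau$ are both $S^d$.
\end{lem}

\begin{proof}
Let $G\subset S^d$ be the arithmetic monodromy group. It surjects onto each factor. The group $S(\Ql)$ is simple, so by Goursat's lemma the image of $G$ in the product of the factors $\tau\neq\tau'$ is either everything or the graph of an isomorphism. In the second case, the induced isomorphism of Lie algebras is an isomorphism $\cA_\tau\cong\cA_{\tau'}$. This is impossible because the $t(x)$ generate $E$.

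A subgroup of a finite product of perfect groups that surjects onto every pair of factors is the whole product~\cite[Lemma 5.2.2]{Rib}. So $G=S^d$. The geometric monodromy group is normal in $G$ with commutative quotient, and hence equals $G$.
\end{proof}

We embed $E$ in $\bR^d$ by its real embeddings, and write $\langle\ ,\ \rangle$ for the standard inner product.

\begin{prop}\label{dual}
Let $0<\epsilon\le1/(4N)$, and suppose that
\begin{equation}\label{large}
q^n>\kappa^2\epsilon^{-4}e^{4\pi Nd\epsilon}.
\end{equation}
If $\xi\in\bR^d$ satisfies $\|\xi\|_\infty\le\epsilon$ and $\langle\xi,t(x)\rangle\in\bZ$ for all $x\in X(\bF_{q^n})$, then $\xi=0$.
\end{prop}

\begin{proof}
Suppose $\xi\neq0$. After multiplying it by a positive integer, we may assume $\epsilon/2\le\|\xi\|_\infty\le\epsilon$.

For nonnegative integers $(j_\tau)$ with sum $j$, apply Lemmas~\ref{Weil} and~\ref{Goursat} to $\bigotimes_\tau\cA_\tau^{\otimes j_\tau}$. We obtain
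\[
\Bigl|q^{-n}\sum_x\prod_\tau(\tau t(x))^{j_\tau}-\prod_\tau m_{j_\tau}(S)\Bigr|\le\kappa N^{j}q^{-n/2}.
\]
Put $\phi(y)=\int e^{2\pi iyu}\,d\nu_S(u)$. Expanding the exponential in a power series and summing these estimates, we find
\begin{equation}\label{Fourier}
\Bigl|q^{-n}\sum_xe^{2\pi i\langle\xi,t(x)\rangle}-\prod_\tau\phi(\xi_\tau)\Bigr|\le\kappa q^{-n/2}e^{2\pi Nd\epsilon}.
\end{equation}
Every exponential in the sum over $x$ equals $1$. So the first term is $q^{-n}\#X(\bF_{q^n})$, which is at least $1-\kappa q^{-n/2}$.

To bound the second term, let $U,U'$ be independent with distribution $\nu_S$. Then $|U-U'|\le2N$ and $\mathbf E(U-U')^2=2$. We have $\cos w\le1-2w^2/\pi^2$ for $|w|\le\pi$. For $|y|\le1/(4N)$ this gives
\[
|\phi(y)|^2=\mathbf E\cos\bigl(2\pi y(U-U')\bigr)\le1-16y^2,
\]
and so $|\phi(y)|\le1-8y^2$. Using the largest coordinate of $\xi$, we get $\prod_\tau|\phi(\xi_\tau)|\le1-2\epsilon^2$. Now~\eqref{Fourier} yields
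\[
2\epsilon^2\le\kappa q^{-n/2}\bigl(1+e^{2\pi Nd\epsilon}\bigr)\le2\kappa q^{-n/2}e^{2\pi Nd\epsilon},
\]
which contradicts~\eqref{large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{volume}(2)]
Take $\epsilon=1/(4\pi N(H+1))$, and let $n$ be the least positive integer satisfying~\eqref{large}. Then $q^n\le q\kappa^2\epsilon^{-4}e^{d/(H+1)}$, and hence
\begin{equation}\label{size}
q^{nH}\le(q\kappa^2)^H\epsilon^{-4H}e^{d}.
\end{equation}

Let $\Lambda\subset E$ be the group generated by the $t(x)$ for $x\in X(\bF_{q^n})$. It is a finitely generated subgroup of $E$, so it is discrete in $\bR^d$. By Proposition~\ref{dual}, no nonzero vector is orthogonal to it, so it is a lattice. By the same proposition, the dual lattice has no nonzero point in $[-\epsilon,\epsilon]^d$. Minkowski's theorem shows that the dual lattice has covolume at least $\epsilon^d$. Thus $\covol(\Lambda)\le\epsilon^{-d}$.

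Let $\mathfrak b$ be the fractional ideal generated by $1$ and $\Lambda$. By~\eqref{denominator}, $\mathfrak b[1/p]=\cO_E[1/p]$ and
\[
[\mathfrak b:\cO_E]=\prod_{\sigma\colon E\to\Qp}\max_{b\in\mathfrak b}|\sigma b|_p\le q^{nH}.
\]
We also have $I\le[\mathfrak b:\Lambda]$ and $\covol(\cO_E)=\sqrt D$. Therefore
\[
I\sqrt D\le[\mathfrak b:\Lambda]\covol(\cO_E)=[\mathfrak b:\cO_E]\covol(\Lambda)\le q^{nH}\epsilon^{-d}.
\]
By~\eqref{size}, the right side is at most $(q\kappa^2)^H(e/\epsilon)^{4H+d}$. Since $4\pi e<35$, this proves~(2).
\end{proof}

The last assertion of Theorem~\ref{volume} follows by substituting $H\le Nk/2$ into~(1), and then substituting both bounds into~(2).

\begin{rem}
Inequality (2) is useful also when few or none of the companions are unit-root. Since $H\le Nd/2$, it shows that the root discriminant $D^{1/d}$ is at most $(q\kappa d)^{C_S}$ for every $M$ of type $S$, after enlarging $C_S$.
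\end{rem}

\section{The proof of Theorem~\ref{isotrivial}}\label{proof of isotrivial}
We pass from a general sheaf to one of type $S$ by choosing a simple factor of its monodromy Lie algebra. The covering that makes the monodromy group connected can have very large degree, so we use a smaller one.

\begin{prop}\label{gap}
There is an absolute constant $c>0$ with the following property. Let $\cF$ be an algebraic sheaf of rank $r$ on a geometrically connected smooth curve $X$ over $\bF_q$. If $\cF$ is geometrically semisimple and has infinite geometric monodromy, then
\[
h(\cF)\geq\frac{c}{\log(q^r\kappa(\cF))}.
\]
\end{prop}

\begin{proof}
Let $\rho$ be the representation of $\pi_1(X)$ given by $\cF$, and $\mathfrak g\neq0$ the Lie algebra of the geometric monodromy group. It is semisimple by~\cite[1.3.8]{De80}, and has at most $r$ simple ideals. The group $\pi_1(X)$ acts on $\mathfrak g$ by conjugation.

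Choose a simple ideal $\mathfrak s$, with adjoint group $S$ of dimension $N\le r^2$. The outer automorphism group of $\mathfrak s$ has order at most $6$. So the elements of $\pi_1(X)$ that preserve $\mathfrak s$ and act on it by inner automorphisms form an open subgroup of index at most $6r$, containing $\ker\rho$. Let $X'\to X$ be the corresponding covering. It is geometrically connected over a field $\bF_{q'}$ with $q'\le q^{6r}$. The ideal $\mathfrak s$ defines a subsheaf $\cA\subset\End(\cF)|_{X'}$ of type $S$.

The Frobenius eigenvalues of $\cA$ are ratios of those of $\cF$. Let $\sigma$ be a $p$-adic embedding of a number field containing both trace fields. By~\eqref{interval}, every $\sigma$-slope of $\cA$ has absolute value at most $2s_\cF(\sigma)$. Averaging over $\sigma$ gives
\[
h(\cA)\le2h(\cF).
\]

Next we bound the conductor. Put $Y=X'\otimes_{\bF_{q'}}\overline{\bF}_q$, and let $f\colon Y\to X_{\overline{\bF}_q}$ be the covering, of degree $m\le6r$. The geometric kernel of $\rho$ is a normal subgroup contained in $\pi_1(Y)$ and acts trivially on $\cA$, so it acts trivially on $f_*\cA$. Hence $b_z(f_*\cA)\le b_z(\cF)$ for all $z$. The Grothendieck--Ogg--Shafarevich formula on $Y$ and on $X_{\overline{\bF}_q}$ gives
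\[
\kappa(\cA)-2-2N\le-\chi_c(Y,\cA)=-\chi_c(X_{\overline{\bF}_q},f_*\cA)\le mN(\kappa(\cF)-4).
\]
So $\kappa(\cA)\le mN\kappa(\cF)\le6r^3\kappa(\cF)$.

Theorem~\ref{volume}(1), which we proved for sheaves, now gives
\[
2h(\cF)\geq h(\cA)\geq\frac1{C\log(q'N\kappa(\cA))}\geq\frac1{C\log(6r^5q^{6r}\kappa(\cF))}.
\]
The last logarithm is at most an absolute constant times $\log(q^r\kappa(\cF))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isotrivial}]
Let $\cF$ be the $\ell$-adic companion of $M$. It is irreducible, hence geometrically semisimple. We claim that its geometric monodromy is finite. In case (1) this is Proposition~\ref{gap}.

In case (2), let $q'$ be the least power $q^a$, $a\geq1$, with $q'\geq\delta^{n+1}$. Then $q'\le q\delta^{n+1}$. By~\cite{Bal}, a geometrically connected projective smooth variety of dimension $j$ and degree $\delta$, over a field with at least $\delta(\delta-1)^j$ elements, has a transversal hyperplane defined over that field. Applying this $n-1$ times, we obtain a geometrically connected smooth linear section $Y$ of dimension $1$ over $\bF_{q'}$.

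By the Lefschetz theorem~\cite[Expos\'e X]{SGA1}, $\cF|_Y$ has the same geometric monodromy group as $\cF$. The genus of $Y$ is at most $\delta^2/2$. If the geometric monodromy were infinite, Proposition~\ref{gap} would give
\[
h(\cF)\geq h(\cF|_Y)\geq\frac c{\log\bigl((q\delta^{n+1})^r(\delta^2+2)\bigr)}.
\]
The denominator is at most an absolute constant times $rn\log(q\delta)$. This contradicts (2) once the constant in the theorem is small enough, and the claim follows.

Take an element of $\pi_1(X)$ lifting Frobenius. Some power of its image centralizes the finite geometric monodromy group, and hence the whole monodromy group. This power is a scalar because $\cF$ is irreducible, and the scalar is a root of unity because the determinant has finite order. So the arithmetic monodromy of $\cF$ is finite, and all Frobenius eigenvalues of $M$ are roots of unity. Thus $M$ is absolutely unit-root, and it becomes trivial on a finite \'etale covering by~\cite[Theorem 1.2]{Kos}.
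\end{proof}

\begin{proof}[Proof of Corollary~\ref{abelian}]
Let $f$ be the structure morphism of $A$. The sheaf $R^1f_*\Ql$ is geometrically semisimple~\cite[3.4.1]{De80}. It is the direct sum of sheaves $\cF_\lambda$ of rank $r$, indexed by the embeddings $\lambda\colon F\to\Ql$. Choose $\lambda$ such that $\cF_\lambda$ has infinite geometric monodromy.

The Frobenius polynomial of $\cF_\lambda$ at $x$ is the image under $\lambda$ of a polynomial over $F$. The slopes of this polynomial at a place $v\mid p$ are the slopes of the $v$-part of the $p$-divisible group of $A_x$, and they lie in $[0,1]$. So $s_{\cF_\lambda}(\sigma)\le1/2$ for every $\sigma\colon F\to\Qp$, and it is nonzero for only $k$ embeddings. Hence $h(\cF_\lambda)\le k/(2[F:\bQ])$. Apply Proposition~\ref{gap} with $\kappa=2g+2$.
\end{proof}

\begin{rem}
If the arithmetic monodromy group of $\cF$ is connected, then $X'=X$ in the proof of Proposition~\ref{gap}. In that case $\log(q^r\kappa)$ can be replaced by $\log(qr\kappa)$. On an arbitrary smooth variety, the proposition bounds $h$ from below in terms of any curve on which the sheaf is geometrically semisimple with infinite geometric monodromy.
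\end{rem}

\begin{rem}
Example~\ref{Shimura} settles the dependence on the conductor, but not the dependence on $q$. The factor $\log q$ enters because no Frobenius element has degree less than $1$, and we do not know whether it can be removed. We also do not know whether $\kappa$ can be replaced by a function of the genus alone. That would give a gap for $h$ independent of the ramification.
\end{rem}

\end{document}
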